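\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\cQ{\mathcal{Q}}
\def\eps{\varepsilon}
\def\ba{\boldsymbol{a}}
\def\bt{\boldsymbol{t}}
\def\bth{\boldsymbol{\theta}}
\def\supp{\operatorname{supp}}

\begin{document}
\title{A power saving in the nonlinear Roth theorem for diagonal forms in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every subset of $\{1,\dots,N\}$ with at least $CN^{1-c}$ elements contains seven distinct integers $x,\,x+y_1,\dots,x+y_5,\,x+y_1^2+\cdots+y_5^2$. The same holds for every diagonal quadratic form in at least five variables, and for every diagonal form of degree $k\geq 3$ in at least $k(k+1)$ variables. For these forms, the Furstenberg-S\'ark\"ozy theorem therefore keeps a power saving when the inputs, as well as the output, must be differences from one common element of the set.
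\end{abstract}

\maketitle
\setlength{\parskip}{5pt}

\section{Introduction}

How large must a subset of $[N]=\{1,\dots,N\}$ be before it contains a given polynomial pattern? The simplest patterns have two points, $x$ and $x+h(y_1,\dots,y_\ell)$. Furstenberg \cite{Furst} and S\'ark\"ozy \cite{Sark} showed that positive density suffices for $h(y)=y^2$. Doyle and Rice \cite{DR1,DR2} treated large classes of polynomials in several integer or prime variables, and obtained much stronger bounds for $\ell\geq2$ than were then available for $\ell=1$. The univariate bounds were improved in \cite{BM,GS,Adajar}. Recent preprints of OpenAI \cite{OAI1,OAI2,OAI3} give bounds of the form $N^{1-c}$ for all univariate polynomials meeting the necessary congruence conditions, with integer or prime inputs. See also \cite{FLMMR} for cubes.

Far less is known for longer patterns, and the basic ones arise by recording the inputs along with the output. For $h\in\Z[y_1,\dots,y_\ell]$, let $R(h,N)$ be the size of the largest subset of $[N]$ that does not contain $\ell+2$ distinct integers of the form
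\begin{equation}\label{pattern}
x,\quad x+y_1,\quad\dots,\quad x+y_\ell,\quad x+h(y_1,\dots,y_\ell).
\end{equation}
For the forms considered here, $R(h,N)=o(N)$ by the polynomial Szemer\'edi theorem of Bergelson and Leibman \cite{BL}. The case $h(y)=y^2$ is the nonlinear Roth theorem, for which Peluse and Prendiville \cite{PP} saved a power of $\log N$. Further work on this and longer progressions includes \cite{Peluse,SW,KMTT,Zhao}. We know of no earlier power saving for a pattern \eqref{pattern} with $h$ a nonlinear form. For linear forms a power saving can fail: if $h=-y_1-\cdots-y_\ell$, then $x$ is the average of the other points, and Behrend's construction \cite{Behrend} gives $R(h,N)=N^{1-o(1)}$.

Throughout the paper we fix $k\geq2$, nonzero integers $a_1,\dots,a_\ell$, and
\begin{equation}\label{hdef}
h(y_1,\dots,y_\ell)=a_1y_1^k+\cdots+a_\ell y_\ell^k,\qquad \text{where}\quad \ell\geq\begin{cases}5&\text{if }k=2,\\ k(k+1)&\text{if }k\geq3.\end{cases}
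\end{equation}
We write $\varsigma\in\{-1,1\}$ for the sign of $a_1$. We prove the following.

\begin{theorem}\label{main}
There exists $c=c(h)>0$ such that $R(h,N)\ll_h N^{1-c}$.
\end{theorem}

Theorem \ref{main} is an immediate consequence of a version of Waring's problem pinned at a point of the set.

\begin{theorem}\label{pinned}
For every $\eps_0>0$ there exists $c=c(h,\eps_0)>0$ such that the following holds for large $N$. If $A\subseteq[N]$ and $|A|\geq N^{1-c}$, then there exist $x\in A$, a positive integer $d\leq N^{\eps_0}$, and $X\geq N^{1-\eps_0}$ with these properties.
\begin{enumerate}[(i)]
\item Every multiple $w$ of $d$ with $X\leq\varsigma w\leq2X$ equals $h(y_1,\dots,y_\ell)$ for some distinct $y_1,\dots,y_\ell\in A-x$ with $0<|y_j|<X$.
\item At least one such $w$ lies in $A-x$.
\end{enumerate}
\end{theorem}

\begin{rem}
We do not obtain a power saving for the three-point pattern $x,x+y,x+y^2$, and we do not restrict the inputs to shifted primes. The exponent $c$ is effective but very small. The shape of the bound cannot be improved in general. If $k$ is even and all $a_j$ are positive, then the multiples of $\lfloor N^{1/k}\rfloor+1$ show that $R(h,N)\gg N^{1-1/k}$.
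\end{rem}

We briefly describe the difficulty. The circle method represents $w$ unless the $k$-th powers of $A-x$ are biased modulo some $r$. The bias depends on $x$, and the usual density increment only ensures that it affects a proportion $r^{-1+\eta}$ of base points. This is not summable, so every base point might be spoiled by some modulus.

We resolve this with a single maximization, taken over progressions together with a reference distribution modulo each small prime. Points that are bad for a reference distribution receive weight zero. Maximality forces the resulting measure to stay close to its references, even after conditioning on rare events (Section \ref{construct}). From this we deduce that only $O(R^{1-\sigma})$ moduli of size $R$ can spoil any surviving base point, with $\sigma$ much larger than $\eta$, which restores convergence (Section \ref{expest}).

Several ingredients have precedents. Choosing a spread measure by maximization is familiar from \cite{ALWZ,GS}, and passing to a piece that is stable under conditioning is in the spirit of Austin \cite{Austin}. Our treatment of large primes is a simple case of the moment method of \cite{BM,GS}. Lemma \ref{porous} is a mean porosity estimate in the sense of \cite{KR}, and Lemma \ref{minor} adapts an argument of Wooley \cite{Wooley}. We do not use the results or the reflection positivity method of \cite{OAI1,OAI2,OAI3}.

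\section{Preliminaries}

We fix the constants
$$\xi=\frac1{30k},\qquad c_1=\frac1{32000},\qquad \sigma=\frac{c_1}{150k+20},\qquad \eta=\frac{\sigma}{4k^2}.$$
The letter $p$ denotes a prime, $\omega(r)$ is the number of primes dividing $r$, and $e(t)=e^{2\pi it}$. Implied constants without subscripts depend at most on $k$, and on $\eps$ where it appears in an exponent. We often use the bound $C^{\omega(r)}\ll_{C,\eps}r^\eps$.

\subsection{The circle method}
Let $Y$ be large and let $\nu$ be a probability measure on $\Z\cap[0,Y)$. For a base point $n_0$ and $\alpha\in\T=\R/\Z$, put
$$S(n_0,\alpha)=\sum_n\nu(n)e\big(\alpha(n-n_0)^k\big).$$
In an expectation $\E_{n_0}$, the base point is drawn from $\nu$.

\begin{definition}
For $r\in\N$ and $B\in\{1,2,4,\dots\}$, let $\mathbf M(r,B)$ be the set of $a/r+tY^{-k}\in\T$ with $(a,r)=1$ and $B/2<|t|\leq B$. When $B=1$ we require only $|t|\leq1$. Let $\mathfrak m(R)$ be the set of points lying in no $\mathbf M(r,B)$ with $rB\leq R$.
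\end{definition}

For $\bth\in\T^k$ and $\bt\in\R^k$, with $\bth$ rational of least common denominator $q$, put
$$G(\bth)=\frac1q\sum_{n=1}^qe(\theta_1n+\cdots+\theta_kn^k),\qquad V(\bt)=\int_0^1e(t_1v+\cdots+t_kv^k)\,dv.$$
We abbreviate $G(0,\dots,0,\theta)$ to $G_k(\theta)$. We use the following standard results.

\begin{lemma}\label{classical}\
\begin{enumerate}[(a)]
\item \cite[Theorems 7.1 and 7.3]{Vaughan} We have $G(\bth)\ll q^{-1/k+\eps}$ and $V(\bt)\ll(1+|\bt|)^{-1/k}$.
\item \cite[Theorem 4.2 and Lemma 4.3]{Vaughan} If $(a,q)=1$, then $G_k(a/q)\ll q^{-1/k}$. If $p\nmid a$, then $|G_k(a/p)|\leq(k-1)p^{-1/2}$.
\item \cite{BDG} For $m=k(k+1)/2$, the system $\sum_{i\leq m}(n_i^j-n_{m+i}^j)=0$ $(1\leq j\leq k)$ has $O(Y^{m+\eps})$ integer solutions in $[0,Y)$.
\item \cite{DL} A diagonal form of degree $k$ over $\Z$ in more than $k^2$ variables has a nontrivial zero in every $\mathbb Q_p$.
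\end{enumerate}
\end{lemma}

\subsection{A counting lemma}

\begin{lemma}\label{bonami}
Let $\mathcal F$ be a family of $K$ distinct sets, each of size at most $\omega$, and let $m\in\N$. There are at most $(K(8m)^\omega)^m$ tuples in $\mathcal F^{2m}$ in which no element belongs to exactly one entry.
\end{lemma}

\begin{proof}
Attach to each element $i$ an independent variable $z_i$, equal to $2$ with probability $1/3$ and to $-1$ otherwise. It has mean zero, and all of its higher moments are at least $1$. The number of tuples is therefore at most $\E(\sum_{U\in\mathcal F}\prod_{i\in U}z_i)^{2m}$. By convexity in each variable, this does not decrease when the $z_i$ are replaced by $2\epsilon_i$, with $\epsilon_i$ independent uniform signs. Now apply Bonami's inequality \cite{Bonami}, which states that $\|\sum_Uc_U\prod_{i\in U}\epsilon_i\|_{2m}^2\leq\sum_U(2m-1)^{|U|}c_U^2$.
\end{proof}

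\subsection{Regular measures}
An \textit{$(r,B)$-cell} is the intersection of a residue class modulo $r$ with an interval of length at most $Y/B$. If $\nu(E)>0$, we let $\nu_{E,p}$ denote the distribution of $n$ modulo $p$ when $n$ is drawn from $\nu$ conditioned on $E$. Without conditioning we write $\nu_p$. A \textit{range} is an interval $(P,2P]$ with $P\in\{1,2,4,\dots\}$.

\begin{definition}
We call $\nu$ \textit{regular} if there are a power of two $P_1\geq(\log Y)^{3/2}$ and probability distributions $\pi_p\geq p^{-2}$ on $\Z/p\Z$, uniform for $p>P_1$, such that the following hold.
\begin{enumerate}
\item[(R1)] We have $\nu(n)\leq Y^{-1+\eta}$ for all $n$. Every $(r,B)$-cell with $1\leq r,B\leq Y^{1/20}$ has mass at most $6(rB)^{-1+\eta}$.
\item[(R2)] For every range with $2P\leq P_1$ and every $E$ with $\nu(E)>0$,
$$\sum_{P<p\leq2P}\|\nu_{E,p}-\pi_p\|_1^2\leq 9\Big(P^{1/2}\log\frac1{\nu(E)}+P^{3/4}\Big).$$
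\item[(R3)] For every $p$, every $a$ not divisible by $p$, and every $n_0\in\supp\nu$,
$$\Big|\sum_{u\bmod p}\pi_p(u)e\big(a(u-n_0)^k/p\big)\Big|\leq2kp^{-\xi}.$$
\end{enumerate}
\end{definition}

\subsection{Blocked scales}
Fix $M\in\N$ and $A\subseteq[N]$ with $|A|=\delta N>0$, where $N$ is large in terms of $k$ and $M$. A \textit{scale} is a power of three in $[N^{3/(4k)},N^{1/k}]$, and $H_0$ denotes the largest scale. For $q\leq N^{1/(4k)}$ and a scale $H$, we say that $x\in A$ is \textit{$(q,H)$-blocked} if there is no $x'\in A$ with
$$x'\equiv x\pmod{Mq^k}\qquad\text{and}\qquad 9^{-k}H^k\leq\varsigma(x'-x)\leq2\cdot9^{-k}H^k.$$
Let $b(x;q,H)$ be the number of scales $H'>H$ for which $x$ is $(q,H')$-blocked. This number does not decrease when $H$ is reduced or $q$ is replaced by a multiple.

\begin{lemma}\label{porous}
There exist $C=C(k)$ and $A_0\subseteq A$ with $|A_0|\geq|A|/2$ such that $b(x;q,H)\leq C\log(2q/\delta)$ for all $x\in A_0$, all $q\leq N^{1/(4k)}$, and all scales $H$.
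\end{lemma}

\begin{proof}
Fix $q$ and put $g=3^k$. For $z\in\{0,1/2\}$, consider the grid whose intervals at level $j$ are $[(i+z)g^j,(i+1+z)g^j)$ with $i\in\Z$. Both grids are nested, since $g$ is odd. In one of them, $x$ lies at distance at least $g^j/4$ from the ends of its level $j$ interval. If $x$ is $(q,3^j)$-blocked, that interval therefore contains a level $j-3$ interval with no element of $A$ congruent to $x$ modulo $Mq^k$. If $x$ is blocked at $6t$ scales, then $t$ of them share a grid and a value of $j$ modulo $3$.

Fix the grid, the value of $j$ modulo $3$, and a class modulo $Mq^k$, and let $A'$ be the part of $A$ in that class. Take the intervals meeting $A'$ at the chosen levels, from the largest scale down to three levels below the smallest. They form a forest in which each node has at most $g^3$ children. Its roots have total length at most $3N$, and its leaves have length at least $g^{-3}N^{3/4}\geq Mq^k$.

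Give each root a mass equal to its length, and divide the mass of each node equally among its children. If $t$ ancestors of a leaf have fewer than $g^3$ children, then its mass is at least $(1-g^{-3})^{-t}$ times its length. Such leaves thus contain at most $6N(1-g^{-3})^t/(Mq^k)$ points of $A'$. Summing over all choices, at most $36N(1-g^{-3})^t$ points of $A$ are blocked at $6t$ scales. This is at most $\delta N/(4q^2)$ for some $t\ll\log(2q/\delta)$. Removing these points for every $q$ leaves the required set.
\end{proof}

\section{Proof of Theorem \ref{pinned}}

\subsection{Main lemmas}
The theorem rests on two lemmas, proved in Sections \ref{construct} and \ref{expest} respectively.

\begin{lemma}\label{select}
For every $M\in\N$ and $\eps>0$ there exists $c=c(k,M,\eps)>0$ such that the following holds for large $N$. If $A\subseteq[N]$ and $|A|\geq N^{1-c}$, then there exist $q\leq N^\eps$, a scale $H\geq N^{1/k-\eps}$, an integer $x_*$, and a regular measure $\nu$ on $\Z\cap[0,Y)$, where $Y=H/q$, such that
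\begin{enumerate}[(i)]
\item $x_*+qn\in A$ for all $n\in\supp\nu$,
\item $\nu\{n: x_*+qn\text{ is $(q,H)$-blocked}\}\leq\eps$,
\item $|\nu\{n<tY: n\equiv u\ (\mathrm{mod}\ M)\}-t/M|\leq\eps$ for all $u\in\Z$ and $0\leq t\leq1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{arcs}
If $\nu$ is regular and $R\geq1$, then
$$\E_{n_0}\int_{\mathfrak m(R)}|S(n_0,\alpha)|^\ell\,d\alpha\ll\big(R^{-\sigma/2}+Y^{-1/50}\big)Y^{-k}.$$
\end{lemma}

The implied constant in Lemma \ref{arcs} depends only on $k$. This allows us to choose $R$ before $M$ and $\eps$.

\subsection{Deduction of the theorem}
Choose an integer $R$ large in terms of $h$, put $M=|a_1\cdots a_\ell|\,R!$, and choose $\eps$ small in terms of $h$, $M$ and $\eps_0$. Apply Lemma \ref{select}. By (iii), the interval $[Y/3,2Y/3]$ has mass at least $1/4$. By (ii), Lemma \ref{arcs} and Markov's inequality, it contains some $n_0\in\supp\nu$ such that $x=x_*+qn_0$ is not $(q,H)$-blocked and, writing $S(\alpha)=S(n_0,\alpha)$,
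\begin{equation}\label{goodpt}
\int_{\mathfrak m(R)}|S(\alpha)|^\ell\,d\alpha\ll R^{-\sigma/2}Y^{-k}.
\end{equation}
Let $w'$ be a multiple of $M$ with $9^{-k}\leq\varsigma w'Y^{-k}\leq2\cdot9^{-k}$. If $n_1,\dots,n_\ell$ are drawn independently from $\nu$, then the probability that $h(n_1-n_0,\dots,n_\ell-n_0)=w'$ is
$$\rho=\int_\T\prod_{j=1}^\ell S(a_j\alpha)\,e(-\alpha w')\,d\alpha.$$

Let $\mathfrak N$ be the set of $a/M+tY^{-k}$ with $a\in\Z$ and $|t|\leq M$. If $\alpha\notin\mathfrak N$, then $a_j\alpha\in\mathfrak m(R)$ for every $j$. Multiplication by $a_j$ preserves measure on $\T$, so \eqref{goodpt} and H\"older's inequality show that $\T\setminus\mathfrak N$ contributes $O(R^{-\sigma/2}Y^{-k})$ to $\rho$.

On $\mathfrak N$, property (iii) and partial summation give
$$S(a_j\alpha)=G_k(a_ja/M)\,v(a_jt)+O_{h,M}(\eps),\qquad v(t)=\int_0^1e\big(t(z-n_0/Y)^k\big)dz.$$
Since $M\mid w'$, the contribution of $\mathfrak N$ is $(\mathfrak S\mathfrak J+O_{h,M}(\eps))Y^{-k}$, where
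$$\mathfrak S=\sum_{a=1}^M\prod_jG_k(a_ja/M),\qquad\mathfrak J=\int_{-M}^M\prod_jv(a_jt)\,e(-tw'Y^{-k})\,dt.$$
We claim that both factors are $\gg_h1$, uniformly in large $M$.

First, $\mathfrak S$ is the product over $p^i\,\|\,M$ of $p^{i(1-\ell)}$ times the number of zeros of $h$ modulo $p^i$. By Lemma \ref{classical}(b) and $\ell/k\geq5/2$, this factor is $1+O_h(p^{-3/2})$. By Lemma \ref{classical}(d), $h$ has a nontrivial $p$-adic zero, which is nonsingular because $h$ is diagonal. Hensel's lemma then bounds the factor at each fixed $p$ from below, uniformly in $i$.

Second, Lemma \ref{classical}(a) and Fourier inversion give $\mathfrak J=f(w'Y^{-k})+O_h(M^{-1})$. Here $f$ is the continuous density of $h(\boldsymbol z)$ for $\boldsymbol z$ uniform on a unit cube containing $[-1/3,1/3]^\ell$. Restrict $z_2,\dots,z_\ell$ to a fixed small cube on which $|\sum_{j\geq2}a_jz_j^k|\leq9^{-k}/2$. Every value in $\varsigma[9^{-k},2\cdot9^{-k}]$ is then attained at some $z_1\in(0,1/3)$, where $|\partial h/\partial z_1|\leq k|a_1|$. Hence $f\gg_h1$ on that interval, and the claim follows. Our choices of $R$ and $\eps$ now give $\rho\gg_hY^{-k}$.

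By \eqref{goodpt} we also have $\int_\T|S|^\ell\ll_RY^{-k}$. Solutions in which two of $n_0,\dots,n_\ell$ coincide therefore contribute at most
$$O_\ell\Big(\max_n\nu(n)\cdot\Big(\int_\T|S|^\ell\Big)^{1-2/\ell}\Big)\ll_{h,R}Y^{-k-1+\eta+2k/\ell}\leq Y^{-k-1/5+\eta}.$$
So there is a solution in distinct elements $n_0,\dots,n_\ell$ of $\supp\nu$. The integers $y_j=q(n_j-n_0)$ lie in $A-x$, satisfy $0<|y_j|<H$, and give $h(y_1,\dots,y_\ell)=q^kw'$. This proves part (i) of Theorem \ref{pinned} with $d=Mq^k$ and $X=9^{-k}H^k$. Part (ii) holds because $x$ is not $(q,H)$-blocked. \qed

\section{Construction of Regular Measures}\label{construct}

In this section we prove Lemma \ref{select}. Choose a power of two $P_0\geq M$, large in terms of $k$. Then choose $\kappa>0$ small in terms of $k$, $P_0$ and $\eps$, and suppose that $\delta=|A|/N\geq N^{-\kappa^4}$. Let $P_1$ be the least power of two exceeding $(\log N)^{3/2}$, let $\cQ$ be the set of primes in $(P_0,P_1]$, and put $\lambda_p=p^{-1/2}$. We may assume that $\kappa+\lambda_p\leq\eta$ for $p\in\cQ$. Chebyshev's estimate gives
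\begin{equation}\label{cheb}
\prod_{p\leq P_1}p^{\lambda_p}=N^{o(1)},\qquad\prod_{p\leq P_1}(1+p^{-3/4})=N^{o(1)}.
\end{equation}

\subsection{Bad residues}
For $p\in\cQ$ and a probability distribution $\pi$ on $\Z/p\Z$, put $\pi^\flat=\min\{\pi,p^{-1+\xi}\}$ and
$$\Sigma(\pi)=\Big\{z\in\Z/p\Z:\ \Big|\sum_u\pi^\flat(u)e\big(a(u-z)^k/p\big)\Big|>p^{-\xi}\text{ for some }a\not\equiv0\Big\}.$$
This definition commutes with invertible affine changes of variable. If $\pi$ is uniform, then $\Sigma(\pi)$ is empty by Lemma \ref{classical}(b). Since $p>k$, the first $k$ power sums determine a multiset of $k$ residues. Hence
$$\sum_{\boldsymbol c\bmod p}\Big|\sum_u\pi^\flat(u)e\big((c_1u+\cdots+c_ku^k)/p\big)\Big|^{2k}\leq k!\,p^{k\xi}.$$
The two leading coefficients of $a(u-z)^k$ determine $z$. For every $\pi$ we therefore have
\begin{equation}\label{fewbad}
|\Sigma(\pi)|\leq k!\,p^{3k\xi}=k!\,p^{1/10}\leq p^{1/8-\eta}.
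\end{equation}

\subsection{The extremal state}
A \textit{state} consists of a scale $H$, an interval $I=[iH,(i+1)H)$ with $i\in\Z$, a modulus $q\leq N^{1/(4k)}$, a residue class modulo $q$, and probability distributions $\pi_p\geq p^{-2}$ on $\Z/p\Z$ for $p\in\cQ$. Write the elements of the class in $I$ as $x=x_*+qn$, where $x_*$ is the least one, so that $0\leq n<H/q$. With $A_0$ as in Lemma \ref{porous}, define
$$F(n)=1_{A_0}(x)\,3^{\kappa^2b(x;q,H)}\prod_{p\in\cQ}\big(p\,\pi_p(n)\big)^{\lambda_p}\,1_{n\notin\Sigma(\pi_p)},\qquad
\Phi=q^{-\kappa}\Big(\frac H{H_0}\Big)^{\kappa^3}\cdot\frac qH\sum_nF(n).$$
The condition $n\notin\Sigma(\pi_p)$ is closed in $\pi_p$, so $\Phi$ is upper semicontinuous and attains its maximum. Fix a maximizing state, and put $Y=H/q$ and $\nu=F/\sum_nF(n)$. For $p\notin\cQ$, let $\pi_p$ be uniform. Property (i) of Lemma \ref{select} holds by construction.

Some state with modulus $1$, scale $H_0$ and uniform distributions has value at least $\delta/4$. On the other hand, Lemma \ref{porous} and \eqref{cheb} give $F\leq N^{o(1)}(2q/\delta)^{\kappa/2}$. Thus
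$$\delta/4\leq\Phi\leq N^{o(1)}\delta^{-1}q^{-\kappa/2}(H/H_0)^{\kappa^3},$$
which yields $qH_0/H\leq N^{3\kappa}$. This gives the required bounds on $q$ and $H$. Since $\sum_nF(n)\geq\delta Y/4$, it also gives $\nu(n)\leq N^\kappa/Y\leq Y^{-1+\eta}$.

\subsection{Subprogressions}
Let $r,3^j\leq N^{1/(5k)}$. We form a new state by restricting $n$ to a class modulo $r$ and $x$ to one of the $3^j$ equal parts of $I$. For $p\nmid r$, the new coordinate is an invertible affine function of $n$ modulo $p$, and we transport $\pi_p$ along it. For $p\mid r$, we replace $\pi_p$ by the uniform distribution, which divides each weight by at most $p^{\lambda_p}$. The function $b$ does not decrease. By maximality, the set $E$ of retained points satisfies
\begin{equation}\label{spread}
\nu(E)\leq(3^jr)^{-1+\kappa}\prod_{p\in\cQ,\ p\mid r}p^{\lambda_p}\leq(3^jr)^{-1+\eta}.
\end{equation}
An $(r,B)$-cell is covered by two such sets with $3^j\leq B<3^{j+1}$, so (R1) holds.

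Next take $r=M$, which has no prime factor in $\cQ$, and the least $j$ with $3^j\geq10/\eps$. Each of the $3^jM$ resulting sets has mass at most $(3^jM)^{-1+\kappa}$. The mass of any union of them is therefore within $(3^jM)^\kappa-1$ of the proportion of the sets that it contains. This gives (iii) when $\kappa$ is small.

Finally take $r=1$ and $j=1$. In the three new states, the weight of each $(q,H)$-blocked point is multiplied by $3^{\kappa^2}$. Let $\beta$ be the mass of these points. Averaging the three maximality inequalities gives $1+(3^{\kappa^2}-1)\beta\leq3^{\kappa^3}$. Hence $\beta\leq\kappa$, which gives (ii).

\subsection{Changing the reference distributions}
Changing $\pi_p$ may create new bad residues. The next lemma shows that this costs little, because the affected points can be recovered on subprogressions.

\begin{lemma}\label{tilt}
Let $\cQ'\subseteq\cQ$ be nonempty, and let $\pi'_p\geq p^{-2}$ be probability distributions for $p\in\cQ'$. Then
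$$\sum_n\nu(n)\prod_{p\in\cQ'}\Big(\frac{\pi_p'(n)}{\pi_p(n)}\Big)^{\lambda_p}\leq\prod_{p\in\cQ'}(1+p^{-3/4}).$$
\end{lemma}

\begin{proof}
Write $L(n)$ for the product on the left, and let $r(n)$ be the product of those $p\in\cQ'$ with $n\in\Sigma(\pi'_p)$. Put $R_*=N^{1/(6k)}$.

Fix $r\leq R_*$ and a class $u$ modulo $r$, and let $E=\{n\equiv u\ (\mathrm{mod}\ r):r(n)=r\}$. Form a new state by restricting to the class $u$. Use the uniform distribution for $p\mid r$, the transport of $\pi'_p$ for the other $p\in\cQ'$, and the transport of $\pi_p$ for $p\in\cQ\setminus\cQ'$. No point of $E\cap\supp\nu$ has a bad residue in this state, and its new weight is at least $F(n)L(n)\prod_{p\mid r}p^{-\lambda_p}$. Maximality gives $\sum_{n\in E}\nu(n)L(n)\leq r^{-1+\eta}$. By \eqref{fewbad}, $E$ is nonempty for at most $r^{1/8-\eta}$ classes $u$. So the points with $r(n)\leq R_*$ contribute at most $\prod_{p\in\cQ'}(1+p^{-7/8})$.

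If $r(n)>R_*$, then $r(n)$ has a divisor in $(R_*,R_*P_1]$. By \eqref{fewbad} and \eqref{spread}, each such divisor $r$ accounts for mass at most $r^{-7/8}$. The total mass of these points is thus at most $R_*^{-1/8}\prod_{p\leq P_1}(1+p^{-3/4})$. Since $L\leq\prod_{p\leq P_1} p^{2\lambda_p}$, they contribute at most $N^{-1/(50k)}$ by \eqref{cheb}. This is smaller than $p^{-3/4}-p^{-7/8}$ for every $p\in\cQ$, and the lemma follows.
\end{proof}

Given $E$ with $\nu(E)>0$, apply Lemma \ref{tilt} with $\pi'_p=(1-1/p)\nu_{E,p}+p^{-2}$. Restricting the sum to $E$ and using Jensen's inequality, we obtain
$$\log\nu(E)+\sum_{p\in\cQ'}\lambda_p\big(D(\nu_{E,p}\|\pi_p)-2/p\big)\leq\sum_{p\in\cQ'}p^{-3/4},$$
where $D$ denotes relative entropy. Pinsker's inequality $\|\mu-\pi\|_1^2\leq2D(\mu\|\pi)$ then gives
\begin{equation}\label{pure}
\sum_{p\in\cQ'}p^{-1/2}\|\nu_{E,p}-\pi_p\|_1^2\leq2\log\frac1{\nu(E)}+6\sum_{p\in\cQ'}p^{-3/4}.
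\end{equation}
This proves (R2) for the ranges above $P_0$.

For the remaining ranges, let $W=\prod_{p\leq P_0}p$. By \eqref{spread}, each class modulo $W$ has mass at most $W^{\kappa-1}\leq2/W$. Conditioned on $E$, the distribution modulo $W$ thus has relative entropy at most $\log(2/\nu(E))$ with respect to the uniform distribution. By subadditivity of entropy, this also bounds $\sum_{p\leq P_0}D(\nu_{E,p}\|\pi_p)$. Pinsker's inequality completes the proof of (R2).

For $p\notin\cQ$, condition (R3) follows from Lemma \ref{classical}(b). For $p\in\cQ$, take $\cQ'=\{p\}$ and $E=\supp\nu$ in \eqref{pure} to get $\|\nu_p-\pi_p\|_1\leq3p^{-1/8}$. Since $\nu_p\leq p^{-1+\xi}$ by \eqref{spread}, we also have $\|\pi_p-\pi_p^\flat\|_1\leq3p^{-1/8}$. No point of $\supp\nu$ lies in $\Sigma(\pi_p)$, so the sum in (R3) is at most $p^{-\xi}+3p^{-1/8}\leq2kp^{-\xi}$. This proves Lemma \ref{select}. \qed

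\section{Exponential Sum Estimates}\label{expest}

In this section $\nu$ is any regular measure, with $Y$ large in terms of $k$. Let $Q$ be the largest power of two not exceeding $Y^{1/20}$.

\subsection{Sparse sets of primes}
For a set $T$ of primes, let $r_T$ be their product, let $\nu_T$ be the distribution of $\nu$ modulo $r_T$, and let $\pi_T=\prod_{p\in T}\pi_p$. With $\gamma=1/99$, put
$$Z_T=\nu_T/\pi_T,\qquad W_T=\sum_{u\bmod r_T}\pi_T(u)Z_T(u)^{1+\gamma}\geq1.$$
We first show that $\nu$ resembles a product measure on a suitable random set of primes. Call a squarefree integer \textit{sparse} if its prime factors are at most $P_1$ and at most $P^{1/40}$ of them lie in each range $(P,2P]$.

\begin{lemma}\label{random}
There is a random set $T$ of primes up to $P_1$ such that $\E\,W_T^2\ll1$ and $\mathbb P(d\mid r_T)\gg d^{-39/40-\eps}$ for every sparse $d$.
\end{lemma}

\begin{proof}
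Go through the ranges up to $P_1$ in increasing order. From $(P,2P]$, draw $\lceil P^{1/20}\rceil$ primes uniformly and independently, and add them to $T$. Given $j\leq P^{1/40}$ primes in this range, split the draws into $j$ groups of size at least $P^{1/40}/2$. Each group hits its assigned prime with probability $\gg P^{-39/40}$. This proves the second assertion.

Now consider a single draw $p$ from $(P,2P]$, and let $T$ be the set built so far. Then $\log r_T\ll P^{1/20}\log2P$. For $0\leq z\leq p^2$ we have $z^{1+\gamma}\leq1+2p^{2\gamma}|z-1|$. Applying this to $z=\nu_{u,p}/\pi_p$, for each class $u$ modulo $r_T$ of positive mass, gives
$$W_{T\cup\{p\}}\leq W_T(1+2p^{2\gamma}\Delta_p),\qquad\Delta_p=\frac1{W_T}\sum_u\nu_T(u)Z_T(u)^\gamma\,\|\nu_{u,p}-\pi_p\|_1\leq2.$$
The same inequality is trivial if $p\in T$.

Since $Z_T\leq r_T^2$, the classes with $\nu_T(u)<\exp(-P^{1/4})$ contribute at most $2r_T^2\exp(-P^{1/4})\ll P^{-1/9}$ to $\Delta_p$. The range contains $\gg P/\log2P$ primes. For every other class, (R2) and Cauchy-Schwarz therefore show that $\|\nu_{u,p}-\pi_p\|_1$ has mean $O(P^{-1/9})$. Hence $\E\,\Delta_p\ll P^{-1/9}$, and the draw multiplies $\E\,W_T^2$ by at most $1+O(P^{4\gamma-1/9})$. Since $1/20+4\gamma<1/9$, the product of these factors over all draws is bounded.
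\end{proof}

\subsection{A large sieve for regular measures}
For squarefree $d$, a \textit{centered product} modulo $d$ is a function $\prod_{p\mid d}\phi_p$, where each $\phi_p$ is a function on $\Z/p\Z$ with $|\phi_p|\leq1$ and $\sum_u\pi_p(u)\phi_p(u)=0$. The factors may depend on $d$.

\begin{lemma}\label{sieve}
Let $|\psi|\leq1$, $0<\beta\leq1$ and $8\leq X\leq Y^{1/4}$. The number of squarefree $d\leq X$ admitting a centered product $\phi^{(d)}$ with $|\sum_n\nu(n)\psi(n)\phi^{(d)}(n)|\geq\beta$ is $O(\beta^{-2}X^{1-c_1})$.
\end{lemma}

\begin{proof}
Write $d=d_1d_2d_3$ as follows. The factor $d_1$ consists of the primes above $P_1$. The factor $d_3$ consists of the remaining primes that lie in ranges $(P,2P]$ containing more than $P^{1/40}$ prime factors of $d$. Thus $d_2$ is sparse.

\noindent\textit{Case 1: $d_3>X^{1/400}$.} Summing over all possible values of $d_3$, we have
$$\sum d_3^{-79/80}\leq\prod_P\Big(1+\sum_{j>P^{1/40}}\frac{P^{j/80}}{j!}\Big)\ll1.$$
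So this case contributes at most $\sum_{d_3>X^{1/400}}X/d_3\ll X^{1-c_1}$ integers.

\noindent\textit{Case 2: $d_1>X^{1/400}$.} Suppose that $K$ distinct values of $d_1$ occur in $(D,2D]$, and choose one $d$ for each. Let $f$ be the sum of the corresponding $\phi^{(d)}$, with unimodular coefficients chosen so that $\sum_n\nu(n)\psi(n)f(n)\geq K\beta$. Put $m=\lfloor\log Y/(4\log X)\rfloor\geq1$ and expand $|f|^{2m}$.

Each term is bounded by $1$ and has period at most $X^{2m}$. Its mean over a period vanishes if some prime above $P_1$ occurs in exactly one factor, because $\pi_p$ is uniform for such primes. Also $8m\leq\log Y\leq P_1^{2/3}$, so $(8m)^{\omega(d_1)}\leq(2D)^{2/3}$. Incomplete periods contribute at most $(KX)^{2m}\leq Y$ in total to $\sum_{0\leq n<Y}|f(n)|^{2m}$. By (R1) and Lemma \ref{bonami},
$$(K\beta)^{2m}\leq Y^{-1+\eta}\sum_{0\leq n<Y}|f(n)|^{2m}\leq3Y^\eta\big(K(2D)^{2/3}\big)^m.$$
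Since $Y^{1/m}\leq X^8$, this gives $K\ll\beta^{-2}X^{8\eta}D^{2/3}$. Each $d_1$ has at most $X/D$ multiples up to $X$. Summing dyadically, this case contributes $O(\beta^{-2}X^{1-1/1200+8\eta})$ integers.

\noindent\textit{Case 3: $d'=d_1d_3\leq X^{1/200}$.} The factors of $\phi^{(d)}$ at primes dividing $d'$ are constant on classes modulo $d'$. So for some class $u$ modulo $d'$, the remaining centered product modulo $d_2$ has correlation at least $\beta/d'$ with $\nu\psi1_u$. Fix $d'$ and $u$, and let $\mathcal D$ be the set of $d_2$ that arise.

Take $T$ from Lemma \ref{random}, and let $K_T$ count the members of $\mathcal D$ that divide $r_T$. Let $f$ be the sum of their centered products, with suitable unimodular coefficients. The exponent conjugate to $1+\gamma$ is $100$. H\"older's inequality and Lemma \ref{bonami} with $m=50$ give
$$K_T\beta/d'\leq\sum_n\nu(n)|f(n)|\leq W_T^{99/100}\|f\|_{L^{100}(\pi_T)}\ll W_TK_T^{1/2}X^\eps.$$
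Hence $K_T\ll(d'/\beta)^2W_T^2X^{2\eps}$. Taking expectations, we find $|\mathcal D|\ll(d'/\beta)^2X^{39/40+3\eps}$. Summing over $u$ and $d'$, this case contributes $O(\beta^{-2}X^{39/40+1/50+3\eps})$ integers.
\end{proof}

\subsection{Exceptional moduli}
For $1\leq R\leq Q^2$, let $\mathcal A(R)$ be the set of pairs $(r,B)$ with $r,B\leq Q$, $B$ a power of two, and $R<rB\leq2R$. Each $r$ occurs in at most one pair, so $|\mathcal A(R)|\leq2R$. Call a pair in $\mathcal A(R)$ \textit{exceptional} if $|S(n_0,\alpha)|\geq R^{-\sigma}$ for some $n_0\in\supp\nu$ and some $\alpha\in\mathbf M(r,B)$.

\begin{lemma}\label{except}
There are $O(R^{1-\sigma})$ exceptional pairs in $\mathcal A(R)$.
\end{lemma}

\begin{proof}
We may assume that $R$ is large. Write $r=r_0r_1$, where $r_1$ is the product of the primes dividing $r$ exactly once, so that $r_0$ is squarefull. There are $O(R^{1-\sigma})$ pairs with $B>R^\sigma$ or $r_0>R^{2\sigma}$, and we discard them.

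Take a remaining exceptional pair, with witnesses $n_0$ and $\alpha=a/r+tY^{-k}$. Divide $[0,Y)$ into $\lceil R^{3\sigma}\rceil$ equal intervals. On each of them, $tY^{-k}(n-n_0)^k$ varies by at most $kR^{-2\sigma}$. Hence one of these intervals $J$ satisfies
$$\Big|\sum_{n\in J}\nu(n)e\big(a(n-n_0)^k/r\big)\Big|\gg R^{-4\sigma}.$$
Write $a/r\equiv z_0/r_0+\sum_{p\mid r_1}z_p/p$ modulo $1$, with $p\nmid z_p$. By (R3),
$$e\big(z_p(n-n_0)^k/p\big)=\mu_p+2\phi_p(n),$$
where $|\mu_p|\leq2kp^{-\xi}$, $|\phi_p|\leq1$, and $\phi_p$ has mean zero under $\pi_p$. Expand the product over $p\mid r_1$, and absorb a factor $(6k)^{\omega(r)}$ into $R^\sigma$. We obtain a divisor $d$ of $r_1$ with
$$(r_1/d)^{-\xi}\,\Big|\sum_n\nu(n)\psi(n)\prod_{p\mid d}\phi_p(n)\Big|\geq R^{-5\sigma},\qquad\psi(n)=1_J(n)\,e\big(z_0(n-n_0)^k/r_0\big).$$
In particular $r_1/d\leq R^{5\sigma/\xi}=R^{150k\sigma}$.

The function $\psi$ is determined by $J$, by $r_0$, and by $z_0$ and $n_0$ modulo $r_0$. There are $O(R^{9\sigma})$ choices for these data. For each choice, Lemma \ref{sieve} allows $O(R^{1-c_1+10\sigma})$ values of $d$. The number of possible $r$ is therefore $O(R^{1-c_1+(150k+19)\sigma})=O(R^{1-\sigma})$.
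\end{proof}

\subsection{Major arc estimate}
Let $2s$ be the even member of $\{k^2,k^2+1\}$. By \eqref{hdef}, $\ell>2s$. Averaging over the base point saves almost a full factor $rB$.

\begin{lemma}\label{major}
If $r,B\leq Q$, then
$$\E_{n_0}\int_{\mathbf M(r,B)}|S(n_0,\alpha)|^{2s}d\alpha\ll(rB)^{-1+\sigma/2}Y^{-k}.$$
\end{lemma}

\begin{proof}
For a function $g$, a vector $\boldsymbol c\in(\Z/r\Z)^k$ and $\bt\in\R^k$, put
$$f_g(\boldsymbol c,\bt)=\sum_n\nu(n)g(n)\,e\Big(\sum_{j=1}^k\big(c_jn^j/r+t_j(n/Y)^j\big)\Big).$$
If $\alpha=a/r+tY^{-k}$, then $|S(n_0,\alpha)|=|f_1(\boldsymbol c,\bt)|$, where
\begin{equation}\label{coeffs}
c_j=a\binom kj(-n_0)^{k-j},\qquad t_j=t\binom kj(-n_0/Y)^{k-j}.
\end{equation}
Partition $\Z\cap[0,Y)$ into $rB$ cells, using the classes modulo $r$ and $B$ equal intervals. Fix the fractional part of $t$. For each admissible $(a,t)$ and each cell, select an $n_0$ in the cell that maximizes $|S(n_0,\alpha)|$.

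Only $O(1)$ of these selections give a prescribed $\boldsymbol c$ together with a $\bt$ in a prescribed unit cube. Indeed, $c_k$ and $t_k$ determine $(a,t)$ up to $O(1)$ choices. Then $c_{k-1}$ determines $n_0$ modulo $r$ up to $k$ choices. Finally, $t_{k-1}$ confines $n_0$ to an interval of length $O(Y/B)$, which is automatic when $B=1$.

The supremum of a smooth function on a unit cube is at most the sum of the integrals of the absolute values of its derivatives of order at most one in each variable. These derivatives of $f_1$ have the form $f_g$ with $g\ll1$. Using (R1) and H\"older's inequality, and integrating over the fractional part of $t$, we see that the quantity in the lemma is
\begin{equation}\label{toU}
\ll(rB)^{-1+\eta}Y^{-k}\,U,\qquad\text{where}\quad U=\sup_{|g|\leq1}\sum_{\boldsymbol c}\int_{\|\bt\|_\infty\leq2^{k+1}B}|f_g(\boldsymbol c,\bt)|^{2s}d\bt.
\end{equation}

Majorize the box of integration by a product of Fej\'er kernels and expand the power. This gives $U\ll(rB)^k\rho$, where $\rho$ is the probability that independent samples $n_1,\dots,n_{2s}$ from $\nu$ satisfy
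$$\sum_{i\leq s}(n_i^j-n_{s+i}^j)\equiv0\pmod r\quad\text{and}\quad\Big|\sum_{i\leq s}(n_i^j-n_{s+i}^j)\Big|\leq Y^j/B\qquad(1\leq j\leq k).$$
If a product of cells contains a solution, then the congruences hold throughout it, and the inequalities hold throughout the corresponding real box up to a constant factor. By (R1), $\rho\ll(rB)^{2s\eta}\rho_1\rho_2$. Here $\rho_1$ is the probability of the congruences for uniform residues, and $\rho_2$ is the probability of the relaxed inequalities for uniform real variables in $[0,Y]$. Since $2s\geq k^2$, Lemma \ref{classical}(a) gives
$$\rho_1=r^{-k}\sum_{\boldsymbol c}|G(\boldsymbol c/r)|^{2s}\ll r^{-k}\sum_{q\mid r}q^{k-2s/k+\eps}\ll r^{-k+\eta}.$$
Another Fej\'er majorant gives
$$\rho_2\ll B^{-k}\int_{\|\bt\|_\infty\leq B}|V(\bt)|^{2s}d\bt\ll B^{-k+\eta}.$$
Thus $U\ll(rB)^{(2s+1)\eta}$. The lemma follows from \eqref{toU}, since $(2s+2)\eta\leq\sigma/2$.
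\end{proof}

\subsection{Minor arc estimate}
Let $\mathfrak n$ be the set of points lying in no $\mathbf M(r,B)$ with $r,B\leq Q$.

\begin{lemma}\label{minor}
We have $\E_{n_0}\int_{\mathfrak n}|S(n_0,\alpha)|^\ell d\alpha\ll Y^{-k-1/50}$.
\end{lemma}

\begin{proof}
Put $m=k(k+1)/2$ and $\widehat\nu(\theta_1,\dots,\theta_k)=\sum_n\nu(n)e(\theta_1n+\cdots+\theta_kn^k)$. Define
$$\Psi_\alpha(z)=\int_{\T^{k-2}}|\widehat\nu(\bth,z,\alpha)|^{2m}d\bth,$$
with no integration when $k=2$. Every coefficient of a nonnegative trigonometric polynomial is bounded by its mean. We apply this first in $\bth$. Since $|S(n_0,\alpha)|=|\widehat\nu(\bth,-k\alpha n_0,\alpha)|$ for some $\bth$, we get
$$|S(n_0,\alpha)|^{2m}\ll Y^{(k-1)(k-2)/2}\,\Psi_\alpha(-k\alpha n_0).$$
Applying it again in $z$, we get
$$\sum_{0\leq n_0<Y}\Psi_\alpha(-k\alpha n_0)\ll\sum_{|j|\leq mY^{k-1}}\min\{Y,\|k\alpha j\|^{-1}\}\int_\T\Psi_\alpha(z)\,dz.$$
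By Dirichlet's theorem, there is a reduced fraction $a/r$ with $r\leq Y^k/Q$ and $|\alpha-a/r|\leq Q/(rY^k)$. If $\alpha\in\mathfrak n$, then $r>Q$. The standard estimate \cite[Lemma 2.2]{Vaughan} therefore bounds the sum over $j$ by
$$O\big(Y^k(r^{-1}+Y^{-1}+rY^{-k})\log Y\big)\ll Y^kQ^{-1}\log Y.$$
By (R1) and Lemma \ref{classical}(c), we have $\int_{\T^k}|\widehat\nu|^{2m}\ll Y^{-m+(2m+1)\eta}$. Combining these bounds with $\nu(n_0)\leq Y^{-1+\eta}$ gives
$$\E_{n_0}\int_{\mathfrak n}|S(n_0,\alpha)|^{2m}d\alpha\ll Q^{-1}Y^{-k+(2m+3)\eta}.$$
Since $|S|\leq1$, this proves the lemma when $\ell\geq2m$.

The remaining case is $k=2$ and $\ell=5$. Here (R1) and the divisor bound give $\int_\T|S(n_0,\alpha)|^4d\alpha\ll Y^{-2+5\eta}$ for every $n_0\in[0,Y)$. Cauchy-Schwarz between the fourth and sixth moments gives the bound $O(Q^{-1/2}Y^{-2+7\eta})$, which suffices.
\end{proof}

\subsection{Proof of Lemma \ref{arcs}}
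Let $1\leq R'\leq Q^2$. For exceptional pairs in $\mathcal A(R')$ we use $|S|^\ell\leq|S|^{2s}$. For the other pairs we use $|S|^\ell\leq R'^{-\sigma}|S|^{2s}$, which holds for all $n_0\in\supp\nu$. Lemmas \ref{except} and \ref{major} give
$$\sum_{(r,B)\in\mathcal A(R')}\E_{n_0}\int_{\mathbf M(r,B)}|S(n_0,\alpha)|^\ell d\alpha\ll R'^{1-\sigma}\cdot R'^{-1+\sigma/2}\,Y^{-k}=R'^{-\sigma/2}Y^{-k}.$$
Every point of $\mathfrak m(R)\setminus\mathfrak n$ lies in one of these arcs for some $R'\in\{R,2R,4R,\dots\}$. Summing over $R'$ and adding the bound of Lemma \ref{minor} completes the proof. \qed

\end{document}
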